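\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{chngcntr}
\usepackage[colorlinks=true]{hyperref}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\OmX}{\Omega_X^1(\log E)}
\newcommand{\OmY}{\Omega_Y^1(\log D)}

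\begin{document}

\title{Descent of positivity for cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bigness of the logarithmic cotangent bundle, in the sense of Viehweg, descends along smooth projective morphisms. The method also answers Viehweg's question about cotangent bundles of parameter spaces in the case of subvarieties of a variety with ample cotangent bundle.
\end{abstract}

\maketitle

\setlength{\parskip}{0.19\baselineskip}

\subsection{Introduction}

Consider a morphism $f\colon X \to Y$ of smooth projective complex varieties which is smooth away from a normal crossings divisor $D \subset Y$. One expects positivity of differential forms on $X$, or on the fibers, to force positivity of logarithmic forms on $Y$. For forms of top degree much is known. Work of Viehweg-Zuo \cite{VZ2}, Campana-P\u{a}un \cite{CP} and Popa-Schnell \cite{PS1} shows that $\omega_Y(D)$ is big when the fibers are of general type and vary maximally; a version for moduli stacks was recently given by Casalaina-Martin and Zhjeqi \cite{CMZ}. Moreover, by Popa-Schnell \cite{PS2} and Park \cite{Park}, the property of being of log general type descends along smooth projective morphisms.

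The case of one-forms is less understood. Viehweg \cite[\S6]{Viehweg2} asked whether $\OmY$ is weakly positive for effectively parametrized families of canonically polarized manifolds, and under which conditions it is even ample over an open set; see also \cite{VZ2}. Weak positivity holds when the period map is generically finite, by a theorem of Zuo \cite{Zuo}; for finer results in the presence of a period map see Rapion \cite{Rapion}. In general, however, the Viehweg-Zuo method only produces a positive subsheaf in some symmetric power of $\OmY$, and such a subsheaf may vanish on some tangent directions at every point.

Here we solve the descent problem for one-forms. Throughout, we fix a surjective morphism of smooth projective log pairs
\[ f\colon (X,E) \longrightarrow (Y,D) \]
with connected fibers and of relative dimension $n \geq 1$, such that $X$ and all the strata of $E$ are smooth over $U = Y \smallsetminus D$. A vector bundle $\shE$ is \emph{ample at a point} if $S^m \shE \otimes H^{-1}$ is globally generated at that point for some $m>0$ and some ample $H$. It is \emph{big} in the sense of Viehweg if there is such a point.\footnote{This is stronger than the bigness of $\shO_{\PP(\shE)}(1)$. We only use the word in Viehweg's sense.}

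\begin{intro-theorem}\label{thm:descent}
If $\OmX$ is ample at a point $x \in f^{-1}(U)$, then $\OmY$ is ample at $f(x)$. In particular, if $\OmX$ is big, then so is $\OmY$.
\end{intro-theorem}

The difficulty is that $f^*\OmY$ is a subsheaf of $\OmX$, whereas positivity passes to quotients. When $D$ and $E$ are empty and $\Omega_X^1$ is ample everywhere, one can get around this with the Bloch-Gieseker theorem \cite{BG} on top Chern classes, but the Chern classes of a big bundle need not be positive. Instead, in Section \ref{trace} we construct a trace map on symmetric differentials. It sends $2n+1$ of them on $X$ to the symmetric differential
\[ \xi \longmapsto \int_{X_y} \sigma_0(v)\, d\sigma_1(v) \wedge \cdots \wedge d\sigma_{2n}(v) \]
on $Y$, where $v$ is an arbitrary $C^\infty$ lift of $\xi \in T_yY$ along the fiber $X_y$. We then prove a non-vanishing criterion for these integrals.

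The criterion deals with one tangent vector at a time, so it also applies to differentials pulled back from an auxiliary variety.

\begin{intro-theorem}\label{thm:Hilb}
Let $\varphi\colon (X,E) \to (W,B)$ be a morphism to a smooth projective log pair. Assume that for every $y \in U$:

\noindent
(1) $\varphi$ maps $X_y$ birationally onto a subvariety $W_y \subseteq W$, and $\Omega_W^1(\log B)$ is ample at some point of $W_y$.

\noindent
(2) Every non-zero $\xi \in T_yY$ induces a normal vector field along $W_y$ which is non-zero at the general point.

\noindent
Then $\OmY$ is ample at every point of $U$.
\end{intro-theorem}

For example, if $\Omega_W^1$ is ample, this applies to any smooth $U$ which is unramified over the Hilbert scheme of smooth connected $n$-dimensional subvarieties of $W$. For these families Viehweg's question thus has a positive answer in its strongest form. The codimension is arbitrary, $W$ may be simply connected, and no Torelli theorem is used. A finiteness statement of Shafarevich type follows; see Corollary \ref{finiteness}.

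Hodge theory gives a companion to Theorem \ref{thm:descent} for the relative cotangent sheaf $\Omega^1_{X/Y}(\log E) = \OmX / f^*\OmY$.

\begin{intro-theorem}\label{thm:relative}
Assume that $E = f^{-1}(D)$ and that the Kodaira-Spencer map of $f$ is generically injective. If $\Omega^1_{X/Y}(\log E)$ is ample at all the points of one fiber over $U$, then $\OmY$ is big.
\end{intro-theorem}

This is proved in Section \ref{relative}, by combining the constructions of Viehweg-Zuo and Le Potier with the weak positivity theorem of Popa-Wu \cite{PW}.

We do not settle Viehweg's question for arbitrary families, nor even for all families whose fibers have ample cotangent bundle. In fact Proposition \ref{example} shows that for $n \geq 2$ the relative cotangent sheaf of such a family need not be weakly positive, in contrast with the case of curves. Hence the hypotheses of Theorems \ref{thm:descent} and \ref{thm:relative} do not follow from positivity on the fibers and on the base.

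\subsection{Background material}\label{background}
We collect what is needed about local ampleness, morphisms of log pairs, and Hodge bundles. Projective bundles parametrize one-dimensional quotients.

\noindent
{\bf Local ampleness.}
Let $X$ be a smooth projective variety and $\shF$ a coherent sheaf on it. Write $\widehat{S}^m \shF$ for the double dual of $S^m \shF$.

\begin{definition}
The sheaf $\shF$ is \emph{ample at $x$} if it is locally free at $x$, and $\widehat{S}^m \shF \otimes H^{-1}$ is generated at $x$ by global sections for some $m>0$ and some ample line bundle $H$. It is \emph{weakly positive} if for each $\alpha>0$ and each ample $H$, the sheaf $\widehat{S}^{\alpha\beta} \shF \otimes H^{\beta}$ is generically globally generated for some $\beta>0$.
\end{definition}

Ampleness at $x$ is an open condition. By multiplying sections, one can replace $H$ in its definition by any given line bundle, at the cost of changing $m$. Weak positivity is preserved by generically surjective morphisms and by birational push-forward, and it can be checked after a finite surjective base change; see \cite[Lemma 1.4]{Viehweg1}.

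We view sections of $S^m\shF$ as homogeneous functions on $\shF^\vee$. The next criterion is known, see \cite[\S3]{BKK}; we include the short argument.

\begin{lemma}\label{criterion}
Let $\shF$ be locally free, let $H$ be very ample, and let $x \in X$. Suppose that for every non-zero vector $\xi$ in the fiber $\shF^\vee(x)$ there is a section of $S^a\shF \otimes H^{-b}$, for some $a,b>0$, which does not vanish at $\xi$. Then $S^m \shF \otimes H^{-1}$ is globally generated at $x$ for all $m \gg 0$.
\end{lemma}
\begin{proof}
After taking powers and multiplying by sections of $H$, we obtain sections $s_1, \ldots, s_r$ of a single bundle $S^a\shF \otimes H^{-1}$ with no common zero on $\shF^\vee(x) \smallsetminus \{0\}$. The symmetric algebra of $\shF(x)$ is then a finite module over the subalgebra generated by the $s_i$, say with generators in degrees at most $c$. Choose $e$ such that $S^j\shF \otimes H^e$ is globally generated for $j \leq c$. The space $S^m\shF(x)$ is spanned by products of an element of degree at most $c$ with at least $(m-c)/a$ of the $s_i$. When $(m-c)/a > e$, each such product lifts to a section of $S^m\shF \otimes H^{-1}$.
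\end{proof}

\noindent
{\bf Morphisms of log pairs.}
A smooth log pair consists of a smooth variety and a reduced simple normal crossings divisor. A morphism $f\colon (X,E) \to (Y,D)$ is required to satisfy $f^{-1}(D) \subseteq E$, so that it has a differential
\[ df\colon T_X(-\log E) \longrightarrow f^* T_Y(-\log D). \]

\begin{lemma}\label{logsmooth}
For $f$ as in the Introduction, there is an open set $Y_0 \supseteq U$, whose complement in $Y$ has codimension at least two, such that $df$ is surjective over $Y_0$.
\end{lemma}
\begin{proof}
Let $x \in X$, and let $Z$ be the smallest stratum containing it, with $Z = X$ if $x \notin E$. The fiber of $T_X(-\log E)$ at $x$ surjects onto $T_xZ$, which gives the assertion over $U$. After removing a subset of codimension two contained in $D$, we may assume that $D$ is smooth, and that every stratum mapping into $D$ is smooth over $D$. If $f(x) \in D$, then the image of $df$ at $x$ surjects onto $T_{f(x)}D$. Moreover, a local equation $t$ of $D$ pulls back to a unit times $\prod x_i^{a_i}$, where the $x_i$ define the components of $E$ through $x$ and some $a_i$ is positive. At the point $x$, the vector $x_i\partial_{x_i}$ maps to $a_i\, t\partial_t$, so $df$ is surjective there.
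\end{proof}

\noindent
{\bf Kernels of Higgs fields.}
Let $h\colon Z \to Y'$ be a surjective morphism of smooth projective varieties. Assume that it is smooth away from a divisor $D'$ whose preimage $E'$ has simple normal crossings. Away from a subset of codimension two in $Y'$ the sheaves
\[ \shE^{p,q} = R^q h_* \Omega^p_{Z/Y'}(\log E') \]
are locally free, and come with connecting homomorphisms
\[ \theta\colon \shE^{p,q} \longrightarrow \shE^{p-1,q+1} \otimes \Omega^1_{Y'}(\log D'). \]
Denote by $K^{p,q}$ the reflexive extension to $Y'$ of the kernel of $\theta$.

\begin{theorem}[{\cite[Theorem 4.8]{PW}}]\label{kernels}
The dual of $K^{p,q}$ is weakly positive.
\end{theorem}

To be precise, the cited result, which builds on \cite{Zuo}, concerns the Deligne extension with residues in $[0,1)$ along a simple normal crossings divisor. By \cite[Theorem 2.11]{Steenbrink} the $\shE^{p,q}$ are the Hodge graded pieces of this extension in codimension one. The statement above follows by passing to a log resolution of $(Y',D')$ and pushing forward.

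\subsection{A trace map for symmetric differentials}\label{trace}
This section contains the two main ingredients: the construction of the trace, and a condition under which it is non-zero on a given tangent vector.

\noindent
{\bf Construction.}
For $y \in U$ and $\xi \in T_yY$, consider the variety of all lifts of $\xi$,
\[ A_\xi = \{\, w \in T_X(-\log E)|_{X_y} \mid df(w) = \xi \,\}. \]
It is an affine bundle of rank $n$ over $X_y$, hence a complex manifold of dimension $2n$. Any $C^\infty$ section $v\colon X_y \to A_\xi$ defines a compact cycle of \emph{real} dimension $2n$, and any two sections are homotopic.

Now let $N_0, \ldots, N_{2n}$ be line bundles on $Y$, let $m_0, \ldots, m_{2n} \geq 0$, and take
\[ \sigma_i \in H^0\big(X, S^{m_i}\OmX \otimes f^*N_i\big). \]
Once the $N_i$ are trivialized near $y$, each $\sigma_i$ restricts to a regular function on $A_\xi$. We define
\begin{equation}\label{tau}
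\tau(\sigma_0, \ldots, \sigma_{2n})(\xi) := \int_{X_y} v^*\big(\sigma_0\, d\sigma_1 \wedge \cdots \wedge d\sigma_{2n}\big).
\end{equation}
A holomorphic form of top degree on $A_\xi$ is closed, so the integral does not depend on $v$. Since functions on $Y$ are constant on $A_\xi$, it is a well-defined element in the fiber of $N_0 \otimes \cdots \otimes N_{2n}$ at $y$.

\begin{proposition}\label{holomorphic}
Formula \eqref{tau} defines a global section
\[ \tau(\sigma_0, \ldots, \sigma_{2n}) \in H^0\big(Y, S^{m_0 + \cdots + m_{2n}}\OmY \otimes N_0 \otimes \cdots \otimes N_{2n}\big). \]
\end{proposition}
\begin{proof}
By the theorem of Hartogs and GAGA, it is enough to obtain a holomorphic section on the open set $Y_0$ of Lemma \ref{logsmooth}. We work over a small ball $V \subset Y_0$, on which we trivialize the $N_i$ and $T_Y(-\log D)$. Choose a $C^\infty$ complex linear splitting $v$ of $df$ over $f^{-1}(V)$.

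Each $\sigma_i(v(\xi))$ is a homogeneous polynomial of degree $m_i$ in the coordinates of $\xi$, whose coefficients are $C^\infty$ functions on $f^{-1}(V)$. Therefore $\tau$ is a homogeneous polynomial of degree $\sum m_i$ in $\xi$, and its coefficients are the integrals over $X_y$ of fixed $C^\infty$ forms on $f^{-1}(V)$. All the smooth fibers have the same volume with respect to a K\"ahler metric on $X$. The coefficients of $\tau$ are thus locally bounded near $D \cap V$, and by the Riemann extension theorem it remains to check that $\tau$ is holomorphic over $V \cap U$.

Over this set, $df$ is a holomorphic submersion from the total space of $T_X(-\log E)$ to that of $T_Y$, with fibers $A_\xi$. Let $t_j$ be holomorphic coordinates on the latter space, and view
\[ \Theta = \sigma_0\, d\sigma_1 \wedge \cdots \wedge d\sigma_{2n} \]
as a form on the former. Then $d\Theta$ is a holomorphic form of degree $2n+1$, while the fibers have dimension $2n$. In coordinates adapted to the submersion, each term of $d\Theta$ therefore involves some $dt_j$, and a partition of unity gives
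\[ d\Theta = \sum_j dt_j \wedge \Theta_j \]
for $C^\infty$ forms $\Theta_j$ of degree $2n$. The image of $v$ is a $C^\infty$ fiber bundle over the total space of $T_Y$, with compact fibers $X_y$. Integration along its fibers commutes with $d$, so
\[ d\tau = \sum_j \Big( \int_{X_y} v^*\Theta_j \Big)\, dt_j. \]
This has type $(1,0)$, as required.
\end{proof}

\noindent
{\bf Non-vanishing.}
The following lemma is the source of all the differentials we construct. The use of affine varieties in this context is inspired by the work of Fulton-Lazarsfeld \cite{FL} on degeneracy loci.

\begin{lemma}\label{period}
Let $F$ be a smooth projective variety of dimension $n$, let $\pi\colon A \to F$ be an affine bundle, and let $\Phi\colon A \to \CC^k$ be a morphism. Denote by $S$ the closure of $\Phi(A)$. Assume that there are a point $x \in F$ and a Zariski open set $G \subseteq S$ such that:

\noindent
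(1) The set $Z = \Phi(\pi^{-1}(x))$ is closed in $S$ and contained in $G$.

\noindent
(2) The map $\Phi^{-1}(G) \to G$ is an isomorphism.

\noindent
Then there is a polynomial $2n$-form $\Theta$ on $\CC^k$ such that $\int_F v^*\Phi^*\Theta \neq 0$ for every $C^\infty$ section $v$ of $\pi$.
\end{lemma}
\begin{proof}
Let $\Omega_S^\bullet$ be the de Rham complex of K\"ahler differentials on the possibly singular variety $S$. The assumptions give $\Phi^{-1}(Z) = \pi^{-1}(x)$, so we have a commutative diagram of Zariski hypercohomology groups
\[
\begin{array}{ccc}
\HH^{2n}_Z(S, \Omega_S^\bullet) & \longrightarrow & \HH^{2n}(S, \Omega_S^\bullet) \\[2pt]
\downarrow & & \downarrow \\[2pt]
\HH^{2n}_{\pi^{-1}(x)}(A, \Omega_A^\bullet) & \longrightarrow & \HH^{2n}(A, \Omega_A^\bullet).
\end{array}
\]
By excision and (2), the left vertical arrow is an isomorphism. The fiber $\pi^{-1}(x)$ has codimension $n$ in the smooth variety $A$, and its de Rham cycle class comes from the lower left group; see \cite[Chapter II]{Hartshorne}. Consequently this class is the pull-back of an element of $\HH^{2n}(S, \Omega_S^\bullet)$.

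As $S$ is affine, that element is represented by a closed global section of $\Omega_S^{2n}$, which is the restriction of a polynomial form $\Theta$ on $\CC^k$. Under the comparison with singular cohomology, the closed form $\Phi^*\Theta$ then represents a non-zero multiple of $\pi^*[x] \in H^{2n}(A, \CC)$. Since $\pi \circ v$ is the identity, its integral along $v$ is non-zero.
\end{proof}

For $\xi \in T_yY$ non-zero, let $T_\xi \subseteq T_X(-\log E)|_{X_y}$ be the preimage of the line $\CC\xi$ under $df$. This is a vector bundle of rank $n+1$ on $X_y$. Each fiber of $A_\xi$ is an affine hyperplane, not passing through the origin, in the corresponding fiber of $T_\xi$.

\begin{proposition}\label{nonvanishing}
Let $y \in U$ and $0 \neq \xi \in T_yY$. Let $L$ and $N$ be line bundles on $X$ and $Y$ respectively, let $m>0$, and consider sections
\[ h_0, \ldots, h_r \in H^0(X, L), \qquad u_1, \ldots, u_s \in H^0\big(X, S^m\OmX \otimes L^{-1} \otimes f^*N^{-1}\big). \]
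Assume that the $h_i$ have no common zero on $X_y$ and map it birationally onto its image in $\PP^r$, and that the $u_j$ generate $S^m T_\xi^\vee \otimes L^{-1}$ at some point of $X_y$. Then for some $M>0$ there is a section of
\[ S^{mM}\OmY \otimes N^{-M} \]
which does not vanish at $\xi$, and which vanishes at every $y' \in U$ such that all the $u_j$ vanish along $X_{y'}$.
\end{proposition}
\begin{proof}
Set $F = X_y$ and $A = A_\xi$, and trivialize $N$ at $y$. The products $h_iu_j$ define a morphism to a space of matrices,
\[ \Phi\colon A \longrightarrow \CC^{r+1} \otimes \CC^s. \]
We check that it satisfies the assumptions of Lemma \ref{period}. Choose a dense open subset of the image of $F$ in $\PP^r$ whose full preimage $F^\circ \subseteq F$ maps isomorphically onto it, and such that the $u_j$ generate $S^mT_\xi^\vee \otimes L^{-1}$ on $F^\circ$. Let $\mathbf{V}$ be the total space of $(L^{-1}|_F)^{\oplus s}$. Then $\Phi$ factors as
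\[ A \overset{u}{\longrightarrow} \mathbf{V} \overset{\gamma}{\longrightarrow} \CC^{r+1} \otimes \CC^s, \]
where $u = (u_1, \ldots, u_s)$ and $\gamma$ is given by the $h_i$.

The map $\gamma$ is proper, because $\mathbf{V}$ is a subbundle of the trivial bundle on $F$ with fiber $\CC^{r+1} \otimes \CC^s$. A non-zero matrix in $\gamma(\mathbf{V})$ has rank one, and its column space is the image in $\PP^r$ of the underlying point of $F$. It follows that the complement of the zero section in $\mathbf{V}|_{F^\circ}$ is the full preimage of an open set $O \subseteq \gamma(\mathbf{V})$, and maps isomorphically onto $O$.

Locally on $F^\circ$, the $\shO_F$-span of the $u_j$ consists of all the functions on $A$ of degree at most $m$ along the fibers. These include the constant $1$ and a system of affine coordinates. Over $F^\circ$ the map $u$ is therefore a closed embedding which avoids the zero section. Hence $\Phi$ restricts to a closed embedding of $\Phi^{-1}(O) = A|_{F^\circ}$ into $O$, and so condition (2) holds for $G = S \cap O$. For any $x \in F^\circ$, the image of the fiber $A_x$ is contained in $G$, and is closed in the linear subspace $\gamma(\mathbf{V}_x)$. This is condition (1).

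The lemma now provides a polynomial $2n$-form with non-zero integral, and so one of its monomials has non-zero integral as well. In other words,
\[ \tau(\sigma_0, \ldots, \sigma_{2n})(\xi) \neq 0, \]
where each of $\sigma_1, \ldots, \sigma_{2n}$ is one of the sections
\[ h_iu_j \in H^0\big(X, S^m\OmX \otimes f^*N^{-1}\big), \]
and $\sigma_0$ is a product of $a \geq 0$ of them. By Proposition \ref{holomorphic}, this trace is a section of the required bundle, with $M = a + 2n$. If all the $u_j$ vanish along $X_{y'}$, then $\sigma_1$ is zero on $A_{\xi'}$ for every $\xi' \in T_{y'}Y$, and so the trace vanishes at $y'$.
\end{proof}

\subsection{Absolute case}\label{absolute}
We now apply Proposition \ref{nonvanishing} twice, first to differentials on $X$ and then to differentials pulled back from $W$.

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Set $y = f(x)$, and choose very ample line bundles $L$ on $X$ and $N$ on $Y$. For a suitable $m$, the bundle
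\[ S^m\OmX \otimes L^{-1} \otimes f^*N^{-1} \]
is generated at $x$ by global sections $u_j$. For each non-zero $\xi \in T_yY$, the bundle $T_\xi^\vee$ is a quotient of $\OmX|_{X_y}$. Proposition \ref{nonvanishing} therefore applies, with the $h_i$ a basis of $H^0(X,L)$. It gives a section of $S^{mM}\OmY \otimes N^{-M}$, with $M>0$, which does not vanish at $\xi$. We conclude by Lemma \ref{criterion}.
\end{proof}

\noindent
{\bf Families of subvarieties.}
Differentials coming from $W$ carry no negative twist from $Y$. We recover such a twist by showing that their traces separate points.

\begin{proof}[Proof of Theorem \ref{thm:Hilb}]
Note first that each subvariety $W_y$ occurs for only finitely many points of $U$. Indeed, these points form a closed subset, and a tangent vector to a curve inside it would induce the zero normal vector field, contrary to (2).

Fix $y \in U$ and $0 \neq \xi \in T_yY$. By (1) and (2), at a general point $x \in X_y$ the differential of $\varphi$ is injective on $T_\xi$, and $\Omega_W^1(\log B)$ is ample at $\varphi(x)$. Let $H$ be very ample on $W$. For suitable $m$ there are sections of
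\[ S^m\Omega_W^1(\log B) \otimes H^{-1} \]
generating it at $\varphi(x)$. Given $y' \in U$ with $W_{y'} \neq W_y$, we may also assume that they vanish along $W_{y'}$. To arrange this, take $x$ with $\varphi(x) \notin W_{y'}$ and a section of some $H^c$ vanishing on $W_{y'}$ but not at $\varphi(x)$, and multiply it by sections of $S^m\Omega_W^1(\log B) \otimes H^{-c-1}$.

We pull these sections back to $X$, and apply Proposition \ref{nonvanishing} with $L = \varphi^*H$ and $N = \shO_Y$. The outcome is a section of a positive symmetric power of $\OmY$ which is non-zero at $\xi$ and vanishes at $y'$.

Let $P = \PP(\OmY)$, with projection $\pi$ to $Y$, and let $P_U = \pi^{-1}(U)$. By what we have just shown and noetherianity, for $a$ sufficiently divisible $\shO_P(a)$ has no base points on $P_U$, and so defines a morphism $\psi_a$ there. The closed subsets
\[ \{\, (p,p') \mid \psi_a(p) = \psi_a(p') \,\} \subseteq P_U \times P_U \]
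decrease when $a$ is replaced by a multiple, and we choose $a$ for which they have stabilized. Then $\psi_a$ separates points lying over $y$ and $y'$ whenever $W_y \neq W_{y'}$. It is also finite on each fiber of $\pi$ over $U$, and hence it is quasi-finite on $P_U$. The theorem now follows from Lemma \ref{criterion} and Lemma \ref{twist} below, the latter applied to the pull-back of a very ample line bundle on $Y$.
\end{proof}

\begin{lemma}\label{twist}
Let $L$ and $N$ be line bundles on a smooth projective variety $P$. Suppose that $p \in P$ is not a base point of $|L|$, and is isolated in its fiber under the map given by $|L|$. Then for $k \gg 0$ there is a section of $L^k \otimes N^{-1}$ not vanishing at $p$.
\end{lemma}
\begin{proof}
Let $\mu\colon P' \to P$ resolve the base locus, without changing $P$ near $p$. Let $\beta\colon P' \to Q$ be the first map in the Stein factorization of the resulting morphism. There is an ample line bundle $H$ on $Q$ and an inclusion $\beta^*H \subseteq \mu^*L$ which is an equality at $p$. By Zariski's Main Theorem, $\beta$ is an isomorphism over a neighborhood of $\beta(p)$. Since $\beta_*\mu^*N^{-1} \otimes H^k$ is globally generated for $k \gg 0$, we obtain a section of $\mu^*(L^k \otimes N^{-1})$ not vanishing at $p$. It descends to $P$.
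\end{proof}

The classical argument via boundedness and rigidity now gives:

\begin{corollary}\label{finiteness}
In the setting of Theorem \ref{thm:Hilb}, a smooth quasi-projective curve $C^\circ$ admits only finitely many non-constant morphisms to $U$.
\end{corollary}
\begin{proof}
Write $C^\circ = C \smallsetminus \Sigma$ with $C$ smooth and projective. Fix an ample $N$ on $Y$, and $m$ such that $S^m\OmY \otimes N^{-1}$ is globally generated over $U$. Let $\gamma\colon C \to Y$ be non-constant, with $\gamma(C^\circ) \subseteq U$. Any line bundle $Q$ on $C$ receiving a non-zero map from $\gamma^*\OmY$ satisfies
\begin{equation}\label{degree}
m \deg Q \geq \deg \gamma^*N > 0.
\end{equation}
Taking $Q = \omega_C(\Sigma)$ bounds the degree of $\gamma$. The morphisms in question thus form a constructible subset of a scheme of finite type. If this subset were infinite, we would have a non-constant family $C \times T \to Y$ over a smooth curve $T$, with the preimage of $D$ contained in $\Sigma \times T$. Its derivative along $T$ at a general point would be a non-zero map $\gamma^*\OmY \to \shO_C$, contradicting \eqref{degree}.
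\end{proof}

\subsection{Relative case}\label{relative}
From now on $E = f^{-1}(D)$. We run the cyclic covering construction of Viehweg-Zuo \cite{VZ1}, \cite{VZ2} on the projectivized relative cotangent bundle. Thanks to the isomorphism used by Le Potier \cite{LePotier}, the tangent bundle of $Y$ then lands directly in the kernel of a Higgs field, with no need to iterate the Kodaira-Spencer map.

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Over the open set $Y_0$ of Lemma \ref{logsmooth}, the sheaf $\Omega^1_{X/Y}(\log E)$ is locally free of rank $n$. Denote by $T$ its dual, by $\pi\colon P \to f^{-1}(Y_0)$ its projectivization, and by $\shL$ the tautological line bundle. The morphism $g = f \circ \pi$ has relative dimension $2n-1$. We put
\[ \shG^{p,q} = R^q g_*\big(\Omega^p_{P/Y}(\log \pi^{-1}E) \otimes \shL^{-1}\big). \]
The bundle of relative logarithmic $p$-forms on $P$ has a filtration with quotients $\pi^*\Omega^{a}_{X/Y}(\log E) \otimes \Omega^b_{P/X}$, where $a + b = p$. By Bott's formula, all the direct images under $\pi$ of $\Omega^b_{P/X} \otimes \shL^{-1}$ vanish for $b < n-1$. For $b = n-1$ the only non-zero one is in degree $n-1$, and it equals $T$. Therefore
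\begin{equation}\label{LP}
\shG^{n-1,n} \simeq R^1f_*T \quad \text{and} \quad \shG^{n-2,n+1} = 0.
\end{equation}

Let $N$ be ample on $Y$. By assumption there are $y \in U$ and $m \geq 2$ such that $\shL$ is ample on $P_y$, and $\shL^m \otimes g^*N^{-1}$ is globally generated along $P_y$. A general section $s$ of the latter bundle cuts out a smooth ample divisor on $P_y$, and hence on the general fiber of $g$. Using \cite{BG}, choose a finite flat morphism $\rho\colon Y' \to Y$ from a smooth projective variety such that $\rho^*N \simeq (N')^m$ for some line bundle $N'$.

Extracting the $m$-th root of $s$ on $P \times_Y Y'$ gives a cyclic covering, which is smooth over the complement of some divisor $D' \supseteq \rho^{-1}(D)$. Compactify and resolve it, without changing it over $Y' \smallsetminus D'$, to obtain $h\colon Z \to Y'$ as in Theorem \ref{kernels}. Over $\rho^{-1}(Y_0)$ we have a morphism $\psi$ from $Z$ to $P$, and the root of $s$ gives a map $\psi^*\shL^{-1} \otimes h^*N' \to \shO_Z$. Combining this with the pull-back of logarithmic forms, we get morphisms
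\[ \iota^{p,q}\colon \rho^*\shG^{p,q} \otimes N' \longrightarrow \shE^{p,q} \]
outside a subset of codimension two. Pull-back respects the filtrations by forms coming from the base, so these commute with the connecting homomorphisms. In view of \eqref{LP}, the image of $\iota^{n-1,n}$ lies in $K^{n-1,n}$.

We claim that $\iota^{n-1,n}$ is generically injective. Let $P_y$ now be a general fiber, and $\Delta \subset P_y$ the divisor of $s$. On this fiber our map is
\[ H^n\big(P_y, \Omega^{n-1}_{P_y} \otimes \shL^{-1}\big) \longrightarrow H^n\big(P_y, \Omega^{n-1}_{P_y}(\log \Delta) \otimes \shL^{-1}\big), \]
followed by the inclusion of a direct summand in the cohomology of the covering; see \cite[Lemma 3.16]{EV}. By the residue sequence, the kernel is a quotient of $H^{n-1}(\Delta, \Omega_\Delta^{n-2} \otimes \shL^{-1})$. This group is zero by Nakano vanishing, since $\dim \Delta = 2n-2$.

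Composing with the Kodaira-Spencer map $T_Y(-\log D) \to R^1f_*T$ and dualizing, we arrive at a generically surjective morphism
\[ (K^{n-1,n})^\vee \longrightarrow \rho^*\OmY \otimes (N')^{-1}, \]
which extends to all of $Y'$ by reflexivity. By Theorem \ref{kernels} the target is weakly positive. The same then holds for its $m$-th symmetric power, and so for $S^m\OmY \otimes N^{-1}$, because $\rho$ is finite. Taking $\alpha = 2$ in the definition of weak positivity, we see that $S^{2m\beta}\OmY \otimes N^{-\beta}$ is generically globally generated for some $\beta > 0$.
\end{proof}

\noindent
{\bf Failure of ascent.}
Finally, we show that positivity does not pass from the base and the general fiber to the total space. The computation is a relative version of the vanishing theorems of Sakai \cite{Sakai} and Schneider \cite{Schneider}.

\begin{proposition}\label{example}
For every $n \geq 2$ there is a Lefschetz fibration $X \to \PP^1$ of relative dimension $n$ whose general fiber has ample cotangent bundle, and such that $\Omega^1_{X/\PP^1}$ is not weakly positive.
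\end{proposition}
\begin{proof}
Take general forms $F_0, \ldots, F_n$ of degree $d \gg 0$ on $\PP^{2n}$, and set
\[ X = \{\, t_0F_0 + t_1F_1 = F_2 = \cdots = F_n = 0 \,\} \subset \PP^{2n} \times \PP^1. \]
This is the total space of a Lefschetz pencil, whose general member has ample cotangent bundle by Brotbek-Darondeau \cite{BD} and Xie \cite{Xie}. Since $\shO_X(1,0)$ is big, it is enough to prove that
\begin{equation}\label{vanishing}
H^0\big(X, \widehat{S}^m\Omega^1_{X/\PP^1} \otimes \shO_X(a,0)\big) = 0 \quad \text{for } a \leq m-2.
\end{equation}

Put $\shN = \shO(d,1) \oplus \shO(d,0)^{\oplus (n-1)}$. The sheaf $\Omega^1_{X/\PP^1}$ is the cokernel of $\shN^\vee|_X \to \Omega^1_{\PP^{2n}}|_X$. Locally, this map is the direct sum of an isomorphism and of a map $\shO_X \to \shO_X^{\oplus (n+1)}$ with at most isolated zeros. Consequently $S^m\Omega^1_{X/\PP^1}$ is resolved by the Koszul complex with terms $\wedge^j\shN^\vee \otimes S^{m-j}\Omega^1_{\PP^{2n}}|_X$. Furthermore it has projective dimension at most one and is locally free outside a finite set, so it is reflexive because $\dim X \geq 3$.

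Using also the Koszul resolution of $\shO_X$, we reduce \eqref{vanishing} to the vanishing of
\[ H^{i+j}\big(\PP^{2n} \times \PP^1, \wedge^i\shN^\vee \otimes \wedge^j\shN^\vee \otimes S^{m-j}\Omega^1_{\PP^{2n}} \otimes \shO(a,0)\big) \]
for $0 \leq i,j \leq n$. The bundle here is a sum of bundles $S^k\Omega^1_{\PP^{2n}}(b) \boxtimes \shO_{\PP^1}(-e)$, with $k = m-j$ and $b = a-(i+j)d \leq k-2$. The Euler sequence exhibits $S^k\Omega^1_{\PP^{2n}}(b)$ as the kernel of a surjection from a sum of copies of $\shO(b-k)$ to a sum of copies of $\shO(b-k+1)$. Both twists are negative, so this bundle has cohomology only in degree $2n$. That leaves the case $i = j = n$, where $e = 2$ and the group vanishes because $H^0(\PP^1, \shO(-2)) = 0$.
\end{proof}

After blowing up the nodes of the fibers, we obtain a morphism of log pairs as in the Introduction, with $\Omega^1_{\PP^1}(\log D)$ ample. Away from the exceptional divisors $\OmX$ surjects onto $\Omega^1_{X/\PP^1}$, and so it is not weakly positive either.

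\end{document}
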